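\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The critical exponent for charge transport systems]{Boundedness and blow-up
in charge transport systems: the critical exponent $6/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drift--diffusion--Poisson systems for memristors and semiconductors are studied in
three space dimensions. The statistics of each species is described by a pressure
growing like the $m$th power of the density, and the mobilities are bounded and
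uniformly positive definite. It is shown that $m=6/5$ is the exact threshold for
the global existence of bounded solutions in this class. If all exponents are at
least $6/5$, bounded solutions exist for large data and any number of species, on
every Lipschitz domain with mixed boundary conditions. The energy-critical endpoint
is included, and no elliptic regularity is assumed. For every $1\le m<6/5$,
solutions that blow up in finite time are constructed, both for an autonomous
electron--hole system with smooth density- and field-dependent mobilities and for
a single self-repelling species with a scalar measurable mobility. The bounds
follow from a maximum principle for the quasi-Fermi potentials whose defect is
controlled by the energy dissipation. The singularities are self-similar, and their
equipotential surfaces are nested spheres with different centers.
\end{abstract}

\maketitle

\section{Introduction}

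A memristor contains at least three kinds of mobile charges: electrons, holes, and
ionic vacancies. Their densities solve drift--diffusion equations that are coupled
through the electric potential. Since charges of equal sign repel each other, one
expects the densities to remain finite. In three space dimensions, the proofs of
this property for memristor models require the diffusion to become stronger at high
densities. Herda, J\"ungel, and Portisch \cite{HJP24} showed that the enhancement
provided by Fermi--Dirac statistics suffices, under a regularity hypothesis on the
geometry of the contacts.

It is natural to ask how much enhancement is needed, and whether it is needed at
all. We answer both questions for the class of bounded, uniformly positive definite
mobilities.

\subsection{Model equations}

Let $\Omega\subset\R^3$ be a bounded domain. The densities $u=(u_1,\ldots,u_N)$ of
species with charges $z_i\neq0$ and the electric potential $V$ solve
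\begin{align}
  \pa_tu_i+\diver J_i&=0,\quad
  J_i=-M_i(x,t,u,\na V)\big(\na P_i(u_i)+z_iu_i\na V\big), \label{1.u}\\
  -\lambda^2\Delta V&=\sum_{i=1}^Nz_iu_i-A(x)\quad\mbox{in }\Omega,\ t>0.
  \label{1.V}
\end{align}
Here, $\lambda$ is the Debye length, $A$ the doping profile, and $M_i$ the mobility
matrix. Device models commonly let the mobility depend on the position, the
densities, and the field \cite{Sel84}. The pressure $P_i$ encodes the statistics:
\begin{itemize}
\item Boltzmann statistics: $P(s)=s$;
\item degenerate diffusion: $P(s)=s^m$ with $m>1$;
\item Fermi--Dirac statistics: $P'(s)=s(\mathcal{F}_{1/2}^{-1})'(s)$, where
$\mathcal{F}_{1/2}$ is the Fermi--Dirac integral. This function is comparable to
$1+s^{2/3}$ \cite[Appendix A]{HJP24}, so that $P$ grows with the exponent $5/3$;
\item Blakemore statistics: $P(s)=-\log(1-s)$, which confines the density to
$[0,1)$.
\end{itemize}
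The boundary consists of the contacts $\Gamma_D$ and the insulating part
$\Gamma_N$. We set $\Gamma_i=\Gamma_D$ if the $i$th species can pass the contacts
and $\Gamma_i=\emptyset$ otherwise, and we prescribe
\begin{equation}\label{1.bc}
\begin{aligned}
  &u_i(0)=u_i^I\ \mbox{ in }\Omega,\quad u_i=\bar u_i\ \mbox{ on }\Gamma_i,\quad
  J_i\cdot\nu=0\ \mbox{ on }\pa\Omega\setminus\Gamma_i,\\
  &V=\bar V\ \mbox{ on }\Gamma_D,\quad \na V\cdot\nu=0\ \mbox{ on }\Gamma_N.
\end{aligned}
\end{equation}
The memristor models of \cite{HJP24,JJZ23,JuVe23} have this form with $N=3$ and
$M_i=\Id$.

\subsection{Mathematical difficulties}

Suppose for the moment that $P_i(s)=s^m$. The free energy controls $u_i$ in
$L^m(\Omega)$ and $\na V$ in $L^2(\Omega)$. The scaling
$u\mapsto\tau^{-1}u(x/\tau^\beta,t/\tau)$ with $\beta=1-m/2$ preserves the
structure of the equations and multiplies the electric energy by
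$\tau^{5\beta-2}=\tau^{3-5m/2}$. The energy is therefore subcritical for $m>6/5$,
critical for $m=6/5$, and supercritical for $m<6/5$.

This leads to three difficulties. First, at $m=6/5$, interpolation inequalities do
not absorb the drift term for large data. Second, with mixed boundary conditions on
a Lipschitz domain, $\na V$ need not belong to $L^3(\Omega)$ even if the densities
are bounded. Thus, the usual Moser iteration is not available for any $m$. Third,
supercriticality does not by itself produce singularities. The interaction is
repulsive, and a singularity for $m$ close to $6/5$ has to carry the electric energy
to small scales with almost no loss, although the system is a gradient flow.

\subsection{State of the art and key ideas}

For two species with constant mobilities and Boltzmann statistics, the drift terms
have a favorable sign, which yields global bounds \cite{CIL21,GaGr86}. For more
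species, bounded solutions are known in two dimensions
\cite{AGL24,GlHu97,JJZ23,JuNg26}. In three dimensions, global weak solutions of low
regularity were constructed in \cite{JJZ23} and, for scalar measurable mobilities
$\kappa_i(x,t)$, in \cite{BFPR14}. Growth conditions on the statistics were used in
a different setting by Gajewski and Gr\"oger \cite{GaGr96} and by Gajewski and
Skrypnik \cite{GaSk05}.

The results closest to ours are \cite{HJP24} and \cite{JuVe23}; see also the review
\cite{Jue26}. Both papers treat unit mobilities and use the hypothesis
\begin{equation}\label{1.reg}
  \|V\|_{W^{1,r}(\Omega)}\le C\|\Delta V\|_{L^{3r/(3+r)}(\Omega)}+C
\end{equation}
for the mixed boundary-value problem. For $P_i(s)=s^{m_i}$, J\"ungel and Vetter
\cite{JuVe23} obtain weak solutions if $6/5<m_i\le2$ and \eqref{1.reg} holds with
$r=3$. They obtain bounded solutions if, in addition,
$m_i>(11+\sqrt{37})/14\approx1.22$ and $r>3$. In \cite{HJP24}, weak solutions to the
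Fermi--Dirac--Blakemore model are constructed without \eqref{1.reg}, and they are
shown to be bounded if \eqref{1.reg} holds with $r>3$. These works leave open
whether a growth condition is necessary.

Our bounds are derived for the quasi-Fermi potentials $\mu_i=g_i(u_i)+z_iV$, where
$g_i'(s)=P_i'(s)/s$, and not for the densities. For stationary solutions, it is
classical that $\mu_i$ obeys a maximum principle \cite{Mar86}. For transient
solutions, the only obstruction is the term $\pa_tV$, and $\pa_tV$ is controlled by
the currents, hence by the energy dissipation. Let $\Theta$ be the largest value of
$\mu_i/|z_i|$. We prove that $|V|$ stays below a fixed fraction of $\Theta$ when
$\Theta$ is large (Lemma \ref{lem.gap}). Consequently, the equation for $\mu_i$ is
uniformly parabolic near the top level. A De Giorgi iteration then shows that an
increase of $\Theta$ by a fixed factor costs a fixed amount of dissipation (Lemma
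\ref{lem.max}). This can happen only finitely often. The last step is modeled on
the subdivision of the time interval that is customary for energy-critical
equations.

For the singularities, we first construct the solution and afterwards the
coefficients, which become autonomous because the state of the solution determines
the point $(x,t)$. This strategy is familiar from counterexamples for parabolic
systems \cite{Moo17,StJo95}. The specific obstacle here is that a positive current
flows towards lower potential, so the charge in every superlevel set of $V$ has to
decrease. For a radial potential, this excludes concentration. We show that the
condition can be met if the level spheres are slightly eccentric and travel fast
compared to their size. All the constraints then reduce to the single inequality
$\beta>2/5$, which is the one dictated by the energy (Lemma \ref{lem.profile}).
Finally, matrix mobilities are turned into scalar ones by lamination, in the spirit
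of \cite{MaSp69}, and by convex integration \cite{AFS08,MuSv03}.

\subsection{Main results}

We write $\Omega_T=\Omega\times(0,T)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$,
and $|B|$ for the measure of a set $B$. The spaces of $H^1(\Omega)$ functions
vanishing on $\Gamma_D$ and on $\Gamma_i$ are denoted by $H_D^1(\Omega)$ and $X_i$,
respectively. The relation $f\sim g$ means that $f/g$ lies between two positive
constants. We split $\{1,\ldots,N\}=I\cup I_0$, where $I_0$ labels the species with
Blakemore statistics. Our assumptions are as follows.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^3$ is a bounded Lipschitz domain, $\pa\Omega$
is the disjoint union of $\Gamma_D$ and $\Gamma_N$, and $\Gamma_D$ has positive
surface measure.
\item[(A2)] Data: $T,\lambda>0$; $A,u_i^I\in L^\infty(\Omega)$;
$\bar u_i,\bar V\in W^{1,\infty}(\Omega)$; and $u_i^I,\bar u_i\ge0$. If
$\Gamma_i=\emptyset$, we set $\bar u_i=0$.
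\item[(A3)] Mobilities: $M_i:\Omega_T\times\R^N\times\R^3\to\R^{3\times3}$ is
measurable in $(x,t)$ and continuous in the other variables. For some
$\Lambda\ge1$, we have $|M_i|\le\Lambda$ and $M_i\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$
for all $\xi\in\R^3$.
\item[(A4)] Statistics: For $i\in I$, the function $P_i\in C^1([0,\infty))$ is
strictly increasing, $P_i(0)=0$, and $P_i'(s)\sim s^{m_i-1}$ for $s\ge1$, where
$m_i\ge1$. For $i\in I_0$, we have $P_i(s)=-\log(1-s)$, $\Gamma_i=\emptyset$,
$u_i^I\le1$, and $\int_\Omega u_i^Idx<|\Omega|$.
\end{itemize}

A {\em bounded weak solution} on $(0,T)$ consists of nonnegative functions
$u_i\in L^\infty(\Omega_T)$, with $u_i<1$ a.e.\ for $i\in I_0$, and a potential
$V\in\bar V+L^\infty(0,T;H_D^1(\Omega))$ such that
\[
  P_i(u_i)-P_i(\bar u_i)\in L^2(0,T;X_i),\quad \pa_tu_i\in L^2(0,T;X_i'),\quad
  u_i(0)=u_i^I\ \mbox{ in }X_i',
\]
and \eqref{1.u}, \eqref{1.V} hold for a.e.\ $t$ when tested with functions from
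$X_i$, $H_D^1(\Omega)$, respectively.

\begin{theorem}[Boundedness]\label{thm.bound}
Let Assumptions (A1)--(A4) hold with $m_i\ge6/5$ for all $i\in I$. Then
\eqref{1.u}--\eqref{1.bc} has a bounded weak solution on $(0,T)$.
\end{theorem}

The time $T$ and the size of the data are arbitrary. The theorem removes
\eqref{1.reg} from the existence results for bounded solutions in
\cite{HJP24,JuVe23}, and it closes the gap between $6/5$ and $1.22$, endpoint
included. The matrices $M_i$ need not be symmetric.

The next two theorems show that $6/5$ cannot be lowered. They concern the following
simple situation.

\begin{itemize}
\item[(A5)] $\Omega$ is the unit ball, $\Gamma_i=\Gamma_D=\pa\Omega$, $\lambda=1$,
and $A=\bar V=0$. Each pressure satisfies (A4) with the exponent $m\in[1,6/5)$, is
smooth on $[1,\infty)$, and fulfills $|P_i''(s)|\le Cs^{m-2}$ there. Moreover,
$2/5<\beta<1-m/2$.
\end{itemize}
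Examples are $P(s)=s$, $P(s)=s^m$, and $P(s)=s+s^m$.

\begin{theorem}[Blow-up for an autonomous system]\label{thm.auto}
Let Assumption (A5) hold, and consider electrons and holes, $u=(n,p)$, with charges
$-1$ and $1$. There exist smooth symmetric matrices $M_n(n,p,\na V)$ and
$M_p(n,p,\na V)$, independent of $(x,t)$ and satisfying (A3), a time $T>0$, and a
positive solution $(n,p,V)\in C^\infty(\overline\Omega\times[0,T))$ to
\eqref{1.u}--\eqref{1.bc} with constant boundary data such that
\begin{equation}\label{1.rate}
  n(x,t)\sim p(x,t)\sim\big(|x|+(T-t)^\beta\big)^{-1/\beta}.
\end{equation}
No bounded weak solution with the same data exists on $(0,T)$.
\end{theorem}

\begin{theorem}[Blow-up for one species with scalar mobility]\label{thm.scalar}
Let Assumption (A5) hold with $N=1$ and $z_1=1$. There exist $T>0$, a measurable
function $\kappa(x,t)$ that is bounded from above and below by positive constants,
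a smooth positive initial datum, and a constant boundary datum such that
\[
  \pa_tu=\diver\big(\kappa(x,t)(\na P(u)+u\na V)\big),\quad -\Delta V=u
\]
has a solution with $u(x,t)\sim(|x|+(T-t)^\beta)^{-1/\beta}$. For every $T'<T$, it
is Lipschitz continuous in $x$, uniformly on $[0,T']$, and it is the only bounded
weak solution on $(0,T')$.
\end{theorem}

In both examples, the boundary data are in thermal equilibrium, so no energy is
supplied from outside. Theorem \ref{thm.scalar} shows that the hypothesis of Theorem
\ref{thm.bound} cannot be relaxed even for a single species.

\begin{remark}[Scope]\rm
The threshold is sharp in the class (A3). The mobilities in Theorems \ref{thm.auto}
and \ref{thm.scalar} are constructed together with the solutions, and they depend on
$P_i$ and $\beta$. We do not decide whether blow-up occurs for {\em constant}
mobilities, three or more species, and $m<6/5$. In particular, boundedness for the
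three-dimensional model of \cite{JJZ23} is not settled here. Our examples show that
a proof would have to use more than the ellipticity of the mobilities and the
resulting energy structure.
\qed\end{remark}

Sections \ref{sec.bound}, \ref{sec.auto}, and \ref{sec.scalar} contain the proofs of
the three theorems. Standard iteration tools are recalled in Appendix
\ref{sec.tools}, and a weak--strong uniqueness lemma is proved in Appendix
\ref{sec.unique}.


\section{Proof of Theorem \ref{thm.bound}}\label{sec.bound}

We truncate the coefficients at a level $k$ and regularize the diffusion with a
parameter $\delta$. The main work is to show that the truncation is inactive for
large $k$. Unless stated otherwise, the constants $c,C>0$ depend only on the
quantities in (A1)--(A4), and not on $k$ or $\delta$.

\subsection{Approximate problem}

Let $0<\delta<1/2$ and $k\ge1+\max_i(\|u_i^I\|_\infty+\|\bar u_i\|_\infty)$, and set
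$T_k(s)=\max\{0,\min\{k,s\}\}$. For $s\in\R$, we define
\begin{align*}
  \pi_i(s)&=\delta+P_i'(T_k(s)), & b_i(s)&=T_k(s) &&\mbox{for }i\in I,\\
  \pi_i(s)&=P_i'(T_{1-\delta}(s)), &
  b_i(s)&=\max\big\{0,\min\{s,(1-\delta-s)/\delta\}\big\} &&\mbox{for }i\in I_0.
\end{align*}
For $i\in I_0$, we replace $u_i^I$ by $\min\{u_i^I,1-\delta\}$. The approximate
problem consists of \eqref{1.V}, \eqref{1.bc}, and
\begin{equation}\label{2.approx}
  \pa_tu_i=\diver\big(M_i(x,t,u,\na V)F_i\big),\quad
  F_i=\pi_i(u_i)\na u_i+z_ib_i(u_i)\na V.
\end{equation}

\begin{lemma}[Existence for the approximate problem]
There exists a weak solution with $u_i-\bar u_i\in L^2(0,T;X_i)\cap H^1(0,T;X_i')$,
$u_i\ge0$, and $u_i\le1-\delta$ for $i\in I_0$. It satisfies
$V\in C^0([0,T];L^\infty(\Omega))$, $\pa_tV\in L^2(0,T;H_D^1(\Omega))$, and
\begin{equation}\label{2.Vt}
  \|\pa_tV\|_6\le C\sum_{i=1}^N\|F_i\|_2\quad\mbox{for a.e. }t.
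\end{equation}
\end{lemma}

\begin{proof}
Given $u^*\in L^2(\Omega_T)^N$, we solve \eqref{1.V} with $u^*$ on the right-hand
side. Then we solve the linear, uniformly parabolic equations obtained from
\eqref{2.approx} by evaluating $M_i$, $\pi_i$, and $b_i$ at $u^*$. The test
functions $u_i-\bar u_i$ give
$\|u(t)\|_2^2\le C_1+C_1\int_0^t\|u^*\|_2^2ds$, with $C_1$ depending on $k$ and
$\delta$. Hence, $u^*\mapsto u$ maps the closed convex set
$\{\|u^*(t)\|_2^2\le2C_1e^{2C_1t}\mbox{ a.e.}\}$ into itself. The $i$th component of
the image is bounded in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;X_i')$, so the image is
precompact in $L^2(\Omega_T)^N$. The map is continuous, because $\na V$ depends
continuously on $u^*$ in $L^2(\Omega_T)$, the coefficients are bounded and
continuous in $(u^*,\na V)$, and the linear problems are uniquely solvable.
Schauder's theorem provides a fixed point.

The pointwise bounds follow from the test functions $\min\{u_i,0\}$ and
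$(u_i-1+\delta)_+$, since $b_i(u_i)$ vanishes where they are nonzero. As
$u_i\in C^0([0,T];L^2(\Omega))$, Lemma \ref{lem.ell}(ii) gives the continuity of
$V$. Since $H_D^1(\Omega)\subset X_i$, we may differentiate \eqref{1.V} in time:
\[
  \lambda^2\int_\Omega\na\pa_tV\cdot\na\phi\,dx
  =-\sum_{i=1}^Nz_i\int_\Omega M_iF_i\cdot\na\phi\,dx
  \quad\mbox{for }\phi\in H_D^1(\Omega).
\]
Together with \eqref{a.sob}, this yields \eqref{2.Vt}.
\end{proof}

\subsection{Approximate energy inequality}

Only large densities matter for our purpose. We therefore remove the singularity of
the chemical potential at vacuum and set
\[
  a_i=\max\{1,b_i\},\quad g_i(s)=\int_0^s\frac{\pi_i}{a_i}\,ds',\quad
  \mu_i=g_i(u_i)+z_iV,\quad \bar\mu_i=g_i(\bar u_i)+z_i\bar V.
\]
The function $g_i\in C^1(\R)$ is bi-Lipschitz, with constants depending on $k$ and
$\delta$. The function $\bar\mu_i$ is bounded in $W^{1,\infty}(\Omega)$, uniformly
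in $k$ and $\delta$. Furthermore,
\begin{equation}\label{2.F}
  F_i=a_i(u_i)\na\mu_i-z_i(a_i-b_i)(u_i)\na V,\quad 0\le a_i-b_i\le1,
\end{equation}
and the last term of $F_i$ vanishes where $u_i\ge1$, $i\in I$. By (A4), we have for
$i\in I$
\begin{equation}\label{2.g}
  g_i'(s)\sim s^{m_i-2}\ \mbox{ on }[1,k],\quad
  1+g_i(s)\sim(1+s)^{m_i-1}\ \mbox{ on }[0,k].
\end{equation}

\begin{lemma}[Energy estimate]\label{lem.energy}
Let $\DD(t)=\sum_{i=1}^N\int_\Omega|F_i|^2/a_i(u_i)\,dx$. Then
\[
  \sup_{0\le t\le T}\bigg(\|V\|_{H^1(\Omega)}+\sum_{i\in I}\|T_k(u_i)\|_1\bigg)
  +\int_0^T\DD\,dt\le C.
\]
\end{lemma}

\begin{proof}
Consider the free energy
\[
  \mathcal{E}=\sum_{i=1}^N\int_\Omega\int_{\bar u_i}^{u_i}
  \big(g_i(s)-g_i(\bar u_i)\big)\,ds\,dx+\frac{\lambda^2}{2}\|\na(V-\bar V)\|_2^2.
\]
All terms are nonnegative. It follows from \eqref{2.g} that
$\|a_i(u_i)\|_1\le C(1+\mathcal{E})$. Moreover, $\mathcal{E}(0)\le C$, since the
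data are bounded and $\log(1-s)$ is integrable on $(0,1)$. We test \eqref{2.approx}
with $\mu_i-\bar\mu_i\in L^2(0,T;X_i)$, sum over $i$, and use \eqref{1.V},
\eqref{2.F}, and Young's inequality:
\[
  \frac{d\mathcal{E}}{dt}
  =-\sum_{i=1}^N\int_\Omega M_iF_i\cdot\na(\mu_i-\bar\mu_i)\,dx
  \le-\frac{1}{2\Lambda}\sum_{i=1}^N\int_\Omega a_i|\na\mu_i|^2dx+C(1+\mathcal{E}).
\]
Gronwall's lemma and $|F_i|^2/a_i\le2a_i|\na\mu_i|^2+C|\na V|^2$ finish the proof.
\end{proof}

\subsection{Uniform estimates}

We may assume that $I\neq\emptyset$. Set
\[
  \gamma_i=\frac{1}{m_i-1}\in(0,5],\quad
  \Theta(t)=\max_{i\in I}\operatorname*{ess\,sup}_\Omega\frac{\mu_i(t)}{|z_i|}.
\]
The hypothesis $m_i\ge6/5$ enters only through $\gamma_i\le5$. Since
$\mu_i\in C^0([0,T];L^2(\Omega))$, the function $\Theta$ is lower semicontinuous. We
call a number $\theta$ {\em admissible} if
\[
  \theta\ge\theta_0\quad\mbox{and}\quad g_i(k)>2|z_i|\theta\ \mbox{ for all }i\in I.
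\]
The constant $\theta_0\ge1$ is independent of $k$ and $\delta$. It will be enlarged
finitely often. From the start, we require $\Theta(0)\le\theta_0/2$,
$\|\bar V\|_\infty\le\theta_0/2$, and $\bar\mu_i\le|z_i|\theta_0/2$.

The first lemma separates the electric potential from the highest quasi-Fermi level.

\begin{lemma}[Gap estimate]\label{lem.gap}
There exists $\eps\in(0,1/10)$, independent of $k$ and $\delta$, with the following
property. If $\theta$ is admissible and $\Theta(t)\le\theta$, then
\[
  \|V(t)\|_\infty\le(1-4\eps)\theta,\quad
  u_i(t)\le\min\{k,C\theta^{\gamma_i}\}\quad\mbox{for }i\in I.
\]
\end{lemma}

\begin{proof}
Let $B=\{V(t)>(1-5\eps)\theta\}$. The bound for $V$ in $L^6(\Omega)$ gives
$|B|\le C\theta^{-6}$. If $i\in I$ and $z_i>0$, then
$g_i(u_i)=\mu_i-z_iV\le5\eps z_i\theta<g_i(k)$ on $B$. Hence, by \eqref{2.g},
\[
  u_i\le C(1+\eps\theta)^{\gamma_i}\le C(\eps\theta)^5\quad\mbox{on }B,
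\]
provided that $\eps\theta_0\ge1$. The other terms on the right-hand side of
\eqref{1.V} are nonpositive or bounded. Lemma \ref{lem.ell}(i) shows that
\[
  V(t)\le(1-5\eps)\theta+C(\eps\theta)^5|B|^{2/3}\le(1-5\eps+C\eps^5)\theta,
\]
where $C$ does not depend on $\eps$. We fix $\eps$ such that $C\eps^4\le1$ and then
take $\theta_0\ge1/\eps$. The same argument applies to $-V$. Finally,
$g_i(u_i)\le2|z_i|\theta<g_i(k)$ in $\Omega$, and \eqref{2.g} gives the bound for
$u_i$.
\end{proof}

From now on, $\eps$ is fixed. By \eqref{2.g}, we can fix $\sigma>0$ and enlarge
$\theta_0$ such that, for admissible $\theta$ and $i\in I$,
\begin{equation}\label{2.sigma}
  \sigma\theta^{\gamma_i}\le k,\quad
  g_i(\sigma\theta^{\gamma_i})\le\eps|z_i|\theta,\quad
  \tfrac12\sigma\theta^{\gamma_i}\ge1+\|u_i^I\|_\infty+\|\bar u_i\|_\infty.
\end{equation}
By Lemma \ref{lem.energy}, we may also assume that
$|\{u_i(t)>\sigma\theta^{\gamma_i}/2\}|\le|\Omega|/2$ for all $t$. The Sobolev
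inequality \eqref{a.sob} then applies to the test functions below, even if
$\Gamma_i=\emptyset$.

\begin{lemma}[Size of the high-density region]\label{lem.size}
Let $\theta$ be admissible and $\Theta\le\theta$ on $[0,t_1]$. Then
$|\{u_i(t)>\sigma\theta^{\gamma_i}\}|\le C\theta^{-6}$ for $t\le t_1$ and $i\in I$.
\end{lemma}

\begin{proof}
We omit the index $i$. For $\sigma/2\le s\le\sigma$, let $v=(u-s\theta^\gamma)_+$ and
$\omega(s)=\sup_{t\le t_1}|\{v(t)>0\}|$. On $\{v>0\}$, we have $\pi(u)\ge c\theta$
and, by Lemma \ref{lem.gap}, $b(u)\le C\theta^\gamma$. The test function $v$ in
\eqref{2.approx} gives
\[
  \frac{d}{dt}\|v\|_2^2+c\theta\|\na v\|_2^2
  \le C\theta^{2\gamma-1}\|\na V\|_2^2\le C\theta^{2\gamma-1}.
\]
Since $v(0)=0$ and $\|v\|_2^2\le C\omega(s)^{2/3}\|\na v\|_2^2$, we infer that
$\|v(t)\|_2^2\le C\theta^{2\gamma-2}\omega(s)^{2/3}$ for $t\le t_1$. By Chebyshev's
inequality,
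\[
  \omega(s')\le C\theta^{-2}(s'-s)^{-2}\omega(s)^{2/3}\quad\mbox{for }s<s'\le\sigma.
\]
The bounded sequence $y_j=\theta^6\omega(\sigma(1+2^{-j})/2)$ therefore satisfies
$y_j\le C4^jy_{j+1}^{2/3}$. It follows that
$y_0\le\prod_{j\ge0}(C4^j)^{(2/3)^j}\le C$.
\end{proof}

\begin{lemma}[Maximum principle with defect]\label{lem.max}
Let $\theta$ be admissible, $\ell\ge(1-2\eps)\theta$, and $0\le t_0<t_1\le T$.
Assume that $\Theta(t_0)\le\ell$ and $\|V\|_\infty\le(1-3\eps)\theta$ on
$[t_0,t_1]$. Then
\[
  \Theta(t)\le\ell+C_*\theta\bigg(\int_{t_0}^{t_1}\DD\,dt\bigg)^{1/2}
  \quad\mbox{for }t_0\le t\le t_1.
\]
The constant $C_*$ does not depend on $t_0$ or $t_1$. If $\Theta\le\theta$ on
$[0,t_1]$, it is also independent of $k$, $\delta$, and $\theta$.
\end{lemma}

\begin{proof}
Suppose first that $\Theta\le\theta$ on $[0,t_1]$. We fix $i\in I$ and omit the
index. For $h\ge h_0:=|z|\ell$, set
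\[
  w_h=(\mu-h)_+,\quad s_h=g^{-1}(h-zV),\quad
  H_h(u,V)=\int_{-\infty}^u(g(s)+zV-h)_+\,ds.
\]
Then $w_h\in L^2(0,T;X_i)$, $w_h(t_0)=0$, $\pa_uH_h=w_h$, and
$\pa_VH_h=z(u-s_h)_+$. The assumption on $V$ gives $h-zV\ge\eps|z|\theta$, so that
$s_h\ge\sigma\theta^\gamma\ge1$ by \eqref{2.sigma}. In particular, $F=b(u)\na w_h$ on
$\{w_h>0\}=\{u>s_h\}$. Testing \eqref{2.approx} with $w_h$, we obtain
\begin{equation}\label{2.H}
  \frac{d}{dt}\int_\Omega H_h\,dx+\int_\Omega b(u)M\na w_h\cdot\na w_h\,dx
  =z\int_\Omega(u-s_h)_+\pa_tV\,dx.
\end{equation}
The chain rule is justified by mollifying $u$ and $V$ in time. Indeed, $H_h$ has a
Lipschitz gradient, and $(u,V)\mapsto w_h$ is continuous from
$L^2(0,T;H^1(\Omega))^2$ to $L^2(0,T;H^1(\Omega))$. Note that $\na V$ does not appear
separately in \eqref{2.H}.

On $\{w_h>0\}$, every $s\in[s_h,u]$ satisfies $s\le k$ and $s\sim\theta^\gamma$, by
Lemma \ref{lem.gap}. Therefore,
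\begin{equation}\label{2.equiv}
  b(u)\sim\theta^\gamma,\quad g'(s)\sim\theta^{1-\gamma},\quad
  H_h\sim\theta^{\gamma-1}w_h^2,\quad (u-s_h)_+\sim\theta^{\gamma-1}w_h.
\end{equation}
Let $f=\|\pa_tV\|_{L^2(t_0,t_1;L^6(\Omega))}$. We integrate \eqref{2.H} and divide
by $\theta^{\gamma-1}$:
\begin{equation}\label{2.Y}
  Y(h):=\sup_{[t_0,t_1]}\|w_h\|_2^2+\theta\int_{t_0}^{t_1}\|w_h\|_6^2\,dt
  \le Cf\bigg(\int_{t_0}^{t_1}\|w_h\|_{6/5}^2\,dt\bigg)^{1/2}.
\end{equation}
Set $A_h(t)=|\{w_h(t)>0\}|$. Lemma \ref{lem.size} gives $A_h\le C\theta^{-6}$.
Inserting $\|w_h\|_{6/5}\le A_h^{2/3}\|w_h\|_6$ and
$\|w_h\|_{6/5}\le A_h^{1/3}\|w_h\|_2$ into \eqref{2.Y}, we find, respectively,
\[
  Y(h_0)\le Cf^2\theta^{-9},\qquad Y(h)\le Cf^2\int_{t_0}^{t_1}A_h^{2/3}dt.
\]
For $h'>h$, Chebyshev's inequality in $L^2(\Omega)$ and in $L^6(\Omega)$ shows that
\[
  A_{h'}^{2/3}=A_{h'}^{1/3}A_{h'}^{1/3}
  \le\frac{Y(h)^{1/3}}{(h'-h)^{2/3}}\,\frac{\|w_h\|_6^2}{(h'-h)^2},
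  \quad\mbox{hence}\quad
  Y(h')\le\frac{Cf^2}{\theta(h'-h)^{8/3}}Y(h)^{4/3}.
\]
By Lemma \ref{lem.stamp}, $Y(h_0+d)=0$ for some $d$ with
$d^{8/3}\le Cf^2\theta^{-1}Y(h_0)^{1/3}\le Cf^{8/3}\theta^{-4}$. This means that
$d\le Cf\theta^{-3/2}$. Finally, $a_j(u_j)\le C\theta^5$ for all $j$ by Lemma
\ref{lem.gap}, and \eqref{2.Vt} yields $f^2\le C\theta^5\int_{t_0}^{t_1}\DD\,dt$.
This proves the estimate with a uniform constant.

Now drop the assumption $\Theta\le\theta$. The functions $b$ and $g'$ are still
bounded from above and below on $[1,\infty)$, so \eqref{2.equiv} holds with constants
depending on $k$, $\delta$, and $\theta$. The same proof applies with the trivial
bounds $A_h\le|\Omega|$ and $a_j\le k$.
\end{proof}

\begin{lemma}[Uniform bound]\label{lem.sup}
There exists $k$, independent of $\delta$, such that $u_i\le k$ in $\Omega_T$ for
all $i\in I$.
\end{lemma}

\begin{proof}
Let $C_*$ be the uniform constant of Lemma \ref{lem.max}. By Lemma
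\ref{lem.energy}, there is a partition $0=\tau_0<\cdots<\tau_L=T$, with $L$
independent of $k$ and $\delta$, such that
$\int_{\tau_j}^{\tau_{j+1}}\DD\,dt\le(\eps/C_*)^2$. Define
$\theta_{j+1}=\theta_j(1-\eps)/(1-2\eps)$, and choose $k$ so large that
$\theta_0,\ldots,\theta_L$ are admissible for every $\delta$. We claim that
\[
  \Theta\le(1-2\eps)\theta_j\quad\mbox{on }[0,\tau_j].
\]
This is true for $j=0$. Assume it for some $j<L$, and write $\theta=\theta_j$. Let
$t^*$ be the supremum of all $t\in[\tau_j,\tau_{j+1}]$ such that
$\Theta\le(1-\eps)\theta$ on $[0,t]$. By lower semicontinuity, this bound holds on
$[0,t^*]$.

Suppose that $t^*<\tau_{j+1}$. Lemma \ref{lem.gap} and the continuity of $V$ give
$\|V\|_\infty\le(1-3\eps)\theta$ on $[0,t']$ for some $t'\in(t^*,\tau_{j+1})$. We
apply the nonuniform version of Lemma \ref{lem.max} on $[t^*,t']$ with
$\ell=(1-\eps)\theta$. After moving $t'$ closer to $t^*$, we obtain
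$\Theta\le\theta$ on $[0,t']$. Now the uniform version applies on $[\tau_j,t']$ with
$\ell=(1-2\eps)\theta$, and it gives $\Theta\le(1-\eps)\theta$ there. This
contradicts the definition of $t^*$.

Thus, $t^*=\tau_{j+1}$, which proves the claim for $j+1$. The claim for $j=L$ and
Lemma \ref{lem.gap} finish the proof.
\end{proof}

\subsection{Limit $\delta\to0$}

Fix $k$ as in Lemma \ref{lem.sup}, and denote the approximate solutions by
$(u^\delta,V^\delta)$. We have $\pi_i(u_i^\delta)\na u_i^\delta=\na
P_i^\delta(u_i^\delta)$, where $P_i^\delta(s)=P_i(s)+\delta s$ for $i\in I$ and
$P_i^\delta=P_i$ for $i\in I_0$. By Lemma \ref{lem.energy}, $F_i$ and
$\na P_i^\delta(u_i^\delta)$ are bounded in $L^2(\Omega_T)$, and $\pa_tu_i^\delta$ is
bounded in $L^2(0,T;X_i')$.

For $i\in I_0$, the mean value of $u_i^\delta$ is conserved and does not exceed some
$s_0<1$. Hence, the measure of $\{u_i^\delta(t)\le(1+s_0)/2\}$ is bounded from
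below, and the Poincar\'e inequality bounds $P_i(u_i^\delta)$ in $L^2(\Omega_T)$, as
in \cite[Appendix B]{HJP24}. We conclude that
$P_i^\delta(u_i^\delta)-P_i^\delta(\bar u_i)$ is bounded in $L^2(0,T;X_i)$ for every
$i$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(u_i^\delta)$ converges in
$C^0([0,T];X_i')$. Along this subsequence,
\[
  \int_{\Omega_T}(u_i^\delta-u_i^{\delta'})
  \big(P_i(u_i^\delta)-P_i(u_i^{\delta'})\big)\,dx\,dt\to0
  \quad\mbox{as }\delta,\delta'\to0.
\]
Since $P_i$ is strictly increasing and the densities are bounded, $(u_i^\delta)$ is
a Cauchy sequence in measure. For a further subsequence, $u^\delta\to u$ and
$\na V^\delta\to\na V$ in $L^2(\Omega_T)$ and a.e. Fatou's lemma gives $u_i<1$
a.e.\ for $i\in I_0$. Therefore, $b_i(u_i^\delta)\to u_i$ a.e.\ and
$P_i^\delta(u_i^\delta)\rightharpoonup P_i(u_i)$ weakly in $L^2(0,T;H^1(\Omega))$
for all $i$. The mobilities converge a.e.\ and are bounded. We can thus pass to the
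limit in \eqref{1.V}, \eqref{1.bc}, and \eqref{2.approx}, and Theorem
\ref{thm.bound} is proved.


\section{Proof of Theorem \ref{thm.auto}}\label{sec.auto}

We first ignore the pressure and look for a density, a field, and a current of the
form
\begin{equation}\label{3.ansatz}
  \hat u=\tau^{-1}U(y),\quad \hat E=\tau^{\beta-1}E(y),\quad
  \hat J=\tau^{\beta-2}j(y),\quad y=x/\tau^\beta,
\end{equation}
where $\tau$ is the time remaining until blow-up. Set $\alpha=3-1/\beta$. The
inequalities $2/5<\beta<1/2$ mean that $1/2<\alpha<1$. The continuity equation
$-\pa_\tau\hat u+\diver\hat J=0$ becomes
\[
  \LL U+\diver j=0,\quad\mbox{where }
  \LL U=U+\beta y\cdot\na U=\beta\big(\diver(yU)-\alpha U\big).
\]
For a species of charge $z=\pm1$, the current has to form an acute angle with $zE$.

\subsection{Potentials with spherical level sets}

Let $a\in C_c^\infty(\R)$ be even, and assume that
$e(r):=|a'(r)|+r|a''(r)|\le1/2$. We introduce coordinates $X=r\omega$, with $r\ge0$
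and $\omega\in\mathbb{S}^2$, by
\[
  y=X+a(r)e_1.
\]
This is a diffeomorphism of $\R^3$ with Jacobian determinant $h=1+a'(r)\omega_1$. It
maps $\{|X|<r\}$ onto the ball $B_r$ with center $a(r)e_1$ and radius $r$. We regard
functions of $y$ also as functions of $X$. On $\pa B_r$, the outer normal is $\omega$
and $y\cdot\omega=r+a\omega_1$. Hence,
\begin{equation}\label{3.int}
  \int_{B_r}\LL U\,dy=\beta\bigg(r^2\int_{\mathbb{S}^2}U\,(r+a\omega_1)\,d\omega
  -\alpha\int_{B_r}U\,dy\bigg).
\end{equation}

Let $Q(r)$ be such that $Q/r^3$ is smooth, even, and positive. Set
\[
  \ell=rQ'/Q,\quad W=Q^2/r^2,
\]
and assume that $0\le\ell\le3$. Since $\na r=\omega/h$, the smooth potential
$\Phi=-\int_0^rQ(s)s^{-2}ds$ has the field and the charge density
\begin{equation}\label{3.E}
  E=-\na\Phi=\frac{Q}{r^2h}\,\omega,\quad \rho=\diver E.
\end{equation}

\begin{lemma}\label{lem.exp}
With absolute constants in the remainders, we have
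\begin{align}
  \rho&=\frac{Q}{r^3}\bigg(\ell-\frac{r(Wa')'}{W}\,\omega_1+O(e^2)\bigg),
  \label{3.rho}\\
  \mathcal{I}(r):=\int_{B_r}\LL\rho\,dy
  &=4\pi\beta Q\bigg(\ell-\alpha-\frac{a(Wa')'}{3W}
  +O\Big(e^2+\frac{|a|e^2}{r}\Big)\bigg). \label{3.I}
\end{align}
\end{lemma}

\begin{proof}
From $\omega=(y-ae_1)/r$, we compute $\diver\omega=2/r$ and
$\omega\cdot\na\omega_1=-a'(1-\omega_1^2)/(rh)$. Together with
$\omega\cdot\na r=1/h$, this gives
\[
  \rho=\frac{Q}{r^3}\bigg(\frac{\ell+2a'\omega_1}{h^2}
  -\frac{ra''\omega_1-(a')^2(1-\omega_1^2)}{h^3}\bigg).
\]
The term in the bracket that is linear in $a$ equals
$((2-2\ell)a'-ra'')\omega_1$. Since $rW'/W=2\ell-2$, we obtain \eqref{3.rho}. By the
divergence theorem,
$\int_{B_r}\rho\,dy=Q\int_{\mathbb{S}^2}h^{-1}d\omega=4\pi Q(1+O(e^2))$. Now
\eqref{3.I} follows from \eqref{3.int}, as $\omega_1$ and $\omega_1^2$ have the mean
values $0$ and $1/3$.
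\end{proof}

We need $\mathcal{I}(r)<0$ for all $r>0$. This is impossible for $a=0$, because
$\ell(0)=3>\alpha$. However, if $a$ is large and $a'$ is small, the third term in
\eqref{3.I} is of order one. After multiplication by $W$, it is essentially a
derivative. It can therefore redistribute $W(\ell-\alpha)$ in $r$, and only the sign
of the integral matters.

\subsection{The self-similar profile}

We start from
\[
  Q_0=\frac{r^3}{(1+r^2)^{11/8}},\quad
  \ell_0=\frac{rQ_0'}{Q_0}=\frac14+\frac{11}{4(1+r^2)},\quad W_0=\frac{Q_0^2}{r^2}.
\]
The function $W_0$ is integrable, and $Q_0^2/r$ vanishes at zero and at infinity.
Integrating $W_0\ell_0=Q_0Q_0'/r$ by parts, we find that
\begin{equation}\label{3.key}
  \int_0^\infty W_0(\alpha-\ell_0)\,dr
  =\Big(\alpha-\frac12\Big)\int_0^\infty W_0\,dr>0.
\end{equation}
This is the point where $\beta>2/5$ is essential. Fix $R>1$ such that
$\ell_0(R)<\alpha$ and $\int_0^RW_0(\alpha-\ell_0)dr>0$. Then there exists a smooth,
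even, positive function $\sigma$ such that
\[
  \sigma=\alpha-\ell_0\ \mbox{ on }[R,\infty),\quad
  \int_0^RW_0(\ell_0-\alpha+\sigma)\,dr=0.
\]
In particular, $\inf\sigma>0$. Define $a_1$ by
\[
  a_1'(r)=\frac{3}{W_0(r)}\int_0^rW_0(\ell_0-\alpha+\sigma)\,ds,\quad a_1(R)=0.
\]
This function vanishes for $r\ge R$. It is smooth and even, since $W_0/r^4$ is
smooth, even, and positive.

Let $\chi:\R\to[0,1]$ be a smooth even function with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. For a small parameter $\eps>0$, unrelated to that of
Section \ref{sec.bound}, we set
\[
  a(r)=\eps^{-1}\chi(\eps^2r)+\eps a_1(r),\quad R_1=4\eps^{-2}.
\]
We define $Q$ by $Q=Q_0$ on $[0,R_1/2]$ and by
\[
  \frac{rQ'}{Q}=\ell=\chi(2r/R_1)\,\ell_0+\big(1-\chi(2r/R_1)\big)
  \bigg(\alpha-\frac{1}{\beta(1+r^{1/\beta})}\bigg).
\]
For small $\eps$, we have $1/4<\ell<\alpha$ on $[R,\infty)$. Thus,
$q(r):=Q(r)/r^\alpha$ is decreasing there, and for some $q_\infty>0$,
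\begin{equation}\label{3.tail}
  Q=q_\infty r^\alpha(1+r^{-1/\beta}),\quad a=0\quad\mbox{for }r\ge R_1.
\end{equation}

\begin{lemma}[Charge profile]\label{lem.profile}
If $\eps$ is small, then $\rho\sim Q/r^3$, uniformly in $\eps$, and
$\mathcal{I}(r)<0$ for all $r>0$. Moreover, $\LL\rho<0$ at the point
$y_0=a(0)e_1$.
\end{lemma}

\begin{proof}
Since $e=O(\eps)$ and $\ell\ge1/4$, the first claim follows from \eqref{3.rho}. For
$r\le R$, we have $a=\eps^{-1}+O(\eps)$ and $e=O(\eps r)$, and the definition of
$a_1$ gives
\[
  \frac{a(Wa')'}{3W}=\ell-\alpha+\sigma+O(\eps^2).
\]
Hence, the bracket in \eqref{3.I} equals $-\sigma+O(\eps)$. The same holds for
$R\le r\le R_1/2$, because $|a|/r=O(\eps)$ wherever $e\neq0$ in this range. For
$r\ge R_1/2$, the bracket equals $\ell-\alpha<0$. The last claim follows by dividing
\eqref{3.I} by $|B_r|$ and letting $r\to0$.
\end{proof}

The positive function $\rho$ is the profile for Theorem \ref{thm.scalar}. For Theorem
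\ref{thm.auto}, we add a neutral background, which will allow us to recover $(x,t)$
from the state of the solution. Choose a smooth even function $s_0$, nonincreasing
for $r\ge0$, such that
\begin{equation}\label{3.s0}
  s_0=r^{-1/\beta}\ \mbox{ for }r\ge\tfrac14,\quad s_0\le7\cdot4^{1/\beta},\quad
  \int_0^{1/4}s_0r^2dr=\frac{4^{-\alpha}}{\alpha}.
\end{equation}
This is possible, since the prescribed mean value over the ball of radius $1/4$ is
$(3/\alpha)4^{1/\beta}$, and $1<3/\alpha<7$. The function
$G(r)=r^3s_0(r)-\alpha\int_0^rs_0(t)t^2dt$ vanishes for $r\ge1/4$. We set
\[
  S=s_0-\frac{a's_1}{3}+s_1\omega_1,\quad\mbox{where }
  s_1=-\frac{3G}{r^2(a-ra')}\ \mbox{ for }r\le\tfrac14
\]
and $s_1=0$ otherwise. As $s_1/r$ is smooth and even, $S$ is smooth. It equals
$s_0+O(\eps)$ in $C^1$ with respect to $X$, so it is positive for small $\eps$. Using
$dy=h\,dX$, we obtain $\int_{B_r}S\,dy=4\pi\int_0^rs_0(t)t^2dt$. Then \eqref{3.int}
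gives
\begin{equation}\label{3.S}
  \int_{B_r}\LL S\,dy=4\pi\beta\Big(G+\frac{r^2}{3}(a-ra')s_1\Big)=0
  \quad\mbox{for all }r>0.
\end{equation}

\begin{lemma}[Scale-invariant state]\label{lem.state}
Let $\mathcal{G}=(S^{\beta-1}E,\rho/S):\R^3\to\R^4$ and $Y=S^{\beta-1}|E|$. There
exist $c_0>0$ and $R_2>R$ such that the following holds for all small $\eps$.
\begin{itemize}
\item[(i)] $\mathcal{G}$ is an embedding of $\{r\le R_2\}$.
\item[(ii)] $\pa_rY<0$ for $r\ge R$ and fixed $\omega$.
\item[(iii)] $|\mathcal{G}|>c_0$ for $r\le R$, and $|\mathcal{G}|<c_0$ for
$r\ge R_2$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\eps\to0$, the map $\mathcal{G}$ converges in $C^1_{\rm loc}$, as a function of
$X$, to
\[
  \mathcal{G}_0=(Y_0\,\omega,\,Y_0Z_0),\quad Y_0=Q_0r^{-2}s_0^{\beta-1},\quad
  Z_0=\frac{\ell_0}{rs_0^\beta}.
\]
On $(0,1/4]$, we have $\ell_0>2.8$ and $rs_0^\beta\le\sqrt7<2.8$. Hence, $Y_0'>0$ and
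$Z_0>1>\alpha$ there. For $r\ge1/4$, we have $Y_0=Q_0/r^\alpha$ and $Z_0=\ell_0$. Let
$r_*$ be defined by $\ell_0(r_*)=\alpha$. Then
\[
  Y_0'>0,\ Z_0>\alpha\ \mbox{ on }(0,r_*),\quad
  Y_0'<0,\ Z_0<\alpha\ \mbox{ on }(r_*,\infty),\quad Z_0'(r_*)<0,
\]
and also $Y_0(0)=0$ and $Y_0'(0)>0$. Thus, $\mathcal{G}_0$ is an injective immersion.
Embeddings of a compact ball are stable in $C^1$, which proves (i) for any fixed
$R_2$.

For $r\ge R$, we have $Y=q/h$ and $r\pa_r\log Y=\ell-\alpha-ra''\omega_1/h$. This
equals $-\sigma+O(\eps)$ for $r\le R_1/2$ and $\ell-\alpha$ otherwise, which proves
(ii). Finally, $\mathcal{G}_0$ has no zero, while $|\mathcal{G}|\le Cq(r)$ for
$r\ge R$, uniformly in $\eps$. Since $q$ is decreasing and $Q_0/r^\alpha\to0$ at
infinity, (iii) holds for a small $c_0$ and a large $R_2$.
\end{proof}

\subsection{Construction of the currents}

We treat the three profiles
\begin{equation}\label{3.U}
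  U=KS+K'z\rho,\quad\mbox{where }(K,K',z)=(0,1,1)\ \mbox{ or }\
  (K,K',z)=(K_0,\tfrac12,\pm1),
\end{equation}
simultaneously. Here, $K_0$ is a large constant, chosen such that
$\rho\le K_0S/2$. The last two profiles belong to the holes and the electrons. Their
difference is $\rho$.

\begin{lemma}[Current profile]\label{lem.current}
There exists a smooth vector field $j$ such that $\LL U+\diver j=0$ and
$zj\cdot\omega>0$ for $r>0$. It satisfies $j(y_0)=0$ and $zDj(y_0)=c\,\Id$ for some
$c>0$, and
\[
  zj=K'q_\infty r^{\alpha-1/\beta-2}\,\omega\quad\mbox{for }r\ge R_1.
\]
\end{lemma}

\begin{proof}
We work in the variable $X$ and set $f=-zh\LL U$. By Lemma \ref{lem.profile} and
\eqref{3.S}, we have $f(0)>0$ and $\int_{|X|<r}f\,dX=-K'\mathcal{I}(r)>0$. Let
$\bar f$ be the spherical mean of $f$. For a smooth function $\phi$, the smooth field
$\mathcal{R}\phi(X)=X\int_0^1\phi(tX)t^2dt$ has the divergence $\phi$. Define
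\[
  j_1=\mathcal{R}\bar f+\chi(r/\eta)\,\mathcal{R}(f-\bar f).
\]
The first term equals $-K'\mathcal{I}(r)\omega/(4\pi r^2)$. The second one is
$O(r^2)$, uniformly in $\eta$, and it is supported in $\{r\le2\eta\}$. For small
$\eta$, we therefore have $j_1\cdot\omega>0$ for all $r>0$, and
$Dj_1(0)=f(0)\Id/3$.

The function $f-\diver j_1$ has zero mean on every sphere. It vanishes for
$r\le\eta$, and also for $r\ge R_1$, where $f$ is radial. By solving the
Laplace--Beltrami equation on each sphere, we write it as $\diver j_2$. Here, $j_2$
is smooth, tangential, and supported in $\{\eta\le r\le R_1\}$.

Finally, let $j=zh^{-1}(D_Xy)(j_1+j_2)$. The Piola identity gives
$\diver_yj=zf/h=-\LL U$. Since $D_Xy=\Id+a'e_1\otimes\omega$, we have
$zj\cdot\omega=j_1\cdot\omega$, and $D_Xy=\Id$ at $X=0$. The formula for $r\ge R_1$
follows from \eqref{3.tail}, which gives
$\mathcal{I}=-4\pi q_\infty r^{\alpha-1/\beta}$.
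\end{proof}

\subsection{Boundary conditions}

Let $T_1=(2R_1)^{-1/\beta}$ and
\[
  \mathcal{K}=\big(\overline\Omega\times[0,T_1]\big)\setminus\{(0,0)\}\ni(x,\tau).
\]
In the region $|x|\ge R_1\tau^\beta$, which contains $\{|x|\ge1/2\}$, the functions
\eqref{3.ansatz} are given by
\begin{equation}\label{3.far}
\begin{aligned}
  \hat E&=q_\infty\big(|x|^\alpha+\tau\zeta(|x|)\big)\frac{x}{|x|^3},\quad
  z\hat J=K'q_\infty\zeta(|x|)\frac{x}{|x|^3},\\
  \hat u&=K|x|^{-1/\beta}+K'z\diver\hat E,
\end{aligned}
\end{equation}
where $\zeta(s)=s^{\alpha-1/\beta}$. In particular, they extend smoothly to $\tau=0$,
$x\neq0$. We assign the value $r=\infty$ to these points.

Formulas \eqref{3.far} solve the continuity equation for every function $\zeta$. We
modify $\zeta$ on $(1/2,1]$, independently of $\eps$, such that it is smooth,
positive, and constant near $1$. Then $\hat u$ is constant on
$\pa\Omega\times[0,T_1]$. Moreover, $\hat E=-\na\hat V$ for a smooth function
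$\hat V$ that vanishes on $\pa\Omega$. Note that $T_1\to0$ and $q_\infty\to0$ as
$\eps\to0$. For $|x|\ge1/2$, the modification therefore changes $\hat E$ and
$\diver\hat E$ by factors close to one, and both quantities are $O(q_\infty)$.

We now fix $\eps$ so small that the preceding lemmas hold, $R_2<R_1$, these factors
lie in $[1/2,2]$, and
\begin{equation}\label{3.small}
  |\hat E|+|\diver\hat E|<c_0\quad\mbox{for }|x|\ge1/2.
\end{equation}
Set $d=|x|+\tau^\beta$. We use compactness for $r\le R_1$ and \eqref{3.far} for
$r\ge R_1$. This gives, on $\mathcal{K}$ and for every fixed $r_1>0$,
\begin{align}
  &\hat u\sim d^{-1/\beta},\quad |\na\hat u|\le Cd^{-1-1/\beta},\quad
  |\hat E|\le Cd^{1-1/\beta}, \label{3.size}\\
  &\hat u|\hat E|\sim z\hat J\cdot\omega\sim|\hat J|\sim d^{1-2/\beta}
  \quad\mbox{where }r\ge r_1. \label{3.angle}
\end{align}

\subsection{Pressure and mobility}

For a large number $L$, we define
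\begin{equation}\label{3.scale}
  u=L\hat u,\quad V=L\hat V,\quad J=L^2\hat J,\quad\mbox{evaluated at }
  \tau=L(T-t),\quad T=T_1/L.
\end{equation}
This preserves the continuity and Poisson equations, and $u\ge3$ for large $L$. Let
$P$ be the pressure of the species under consideration.

\begin{lemma}[Mobility]\label{lem.mob}
Let $L$ be large. After a smooth divergence-free correction of $J$, there exists a
smooth symmetric matrix field $M$ on $\mathcal{K}$, bounded and uniformly positive
definite, such that $J=-M(\na P(u)+zu\na V)$. The vector $\na P(u)+zu\na V$ vanishes
at exactly one point for each $t<T$.
\end{lemma}

\begin{proof}
We have to solve $\hat J=M\hat\xi$, where
\[
  \hat\xi=z\hat u\hat E-\na\hat P(\hat u),\quad \hat P(s)=L^{-2}P(Ls).
\]
Let $\delta=L^{m-2}$, which is small. By (A5),
$|\hat P'(s)|+s|\hat P''(s)|\le C\delta s^{m-1}$ on the range of $\hat u$. Since
$2-m-2\beta>0$, estimate \eqref{3.size} gives
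\begin{equation}\label{3.press}
  |\na\hat P(\hat u)|\le C\delta d^{-1-m/\beta}\le C\delta d^{1-2/\beta}.
\end{equation}

{\em Step 1: Correction near the maximum of the potential.} In the variable $y$, we
have $\hat\xi=\tau^{\beta-2}\xi_\tau(y)$, where
\[
  \xi_\tau=zUE-\tau^{1-2\beta}\hat P'(U/\tau)\na U,\quad
  \|\xi_\tau-zUE\|_{C^1(\overline B_2)}\le C\delta\tau^{2-m-2\beta}\le C\delta.
\]
The field $E$ vanishes only at $y_0$, and $DE(y_0)=\Id$. For small $\delta$, the
field $\xi_\tau$ therefore has exactly one zero $y_\tau$ in $B_2$. This zero is
nondegenerate, depends smoothly on $\tau>0$, and satisfies
$|y_\tau-y_0|\le C\delta$.

By Lemma \ref{lem.current}, $Dj(y_0)=\kappa_0D(zUE)(y_0)$ for some $\kappa_0>0$. Set
\[
  \kappa_\tau=\frac{\diver j(y_\tau)}{\diver\xi_\tau(y_\tau)}=\kappa_0+O(\delta),
  \quad v_\tau(y)=j(y_\tau)
  +\big(Dj(y_\tau)-\kappa_\tau D\xi_\tau(y_\tau)\big)(y-y_\tau).
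\]
The affine field $v_\tau$ is divergence free, and its coefficients are $O(\delta)$.
Hence, $v_\tau=\curl A_\tau$ for a quadratic polynomial $A_\tau$ that depends linearly
on $v_\tau$. We replace $j$ by $j_\tau=j-\curl(\chi(r)A_\tau)$. Then
$j_\tau-j=O(\delta)$ in $C^1$, and
\begin{equation}\label{3.jet}
  j_\tau(y_\tau)=0,\quad Dj_\tau(y_\tau)=\kappa_\tau D\xi_\tau(y_\tau).
\end{equation}

Fix $r_1>0$ small. On the ball $B_{r_1}$, the matrix $D\xi_\tau$ is close to
$zU(y_0)\Id$, and $Dj_\tau-\kappa_0D\xi_\tau$ is close to zero, uniformly for small
$\delta$. Both fields vanish at $y_\tau$, so
$|j_\tau-\kappa_0\xi_\tau|\le\kappa_0|\xi_\tau|/2$ on $B_{r_1}$. For $r\ge r_1$, we
use \eqref{3.angle} and \eqref{3.press} and decrease $\delta$. We conclude that
$\hat\xi$ has no further zeros and that
\begin{equation}\label{3.cone}
  \hat J\cdot\hat\xi\ge c|\hat\xi|^2,\quad |\hat J|\le C|\hat\xi|
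  \quad\mbox{on }\mathcal{K}.
\end{equation}

{\em Step 2: Definition of $M$.} Where $\hat\xi\neq0$, the symmetric matrix
\[
  M^{(1)}=\frac{\hat J\otimes\hat J}{\hat J\cdot\hat\xi}+\Id
  -\frac{\hat\xi\otimes\hat\xi}{|\hat\xi|^2}
\]
maps $\hat\xi$ to $\hat J$. It is positive definite, since a null vector would be
parallel to $\hat\xi$ and orthogonal to $\hat J$. By homogeneity and compactness, its
eigenvalues are bounded from above and below in terms of the constants in
\eqref{3.cone}.

Near the curve $y=y_\tau$, we use $w=\xi_\tau(y)$ and $\tau$ as coordinates. By
\eqref{3.jet} and Taylor's formula,
$(j_\tau-\kappa_\tau w)_i=\sum_{k,l}R_{ikl}w_kw_l$ with smooth functions
$R_{ikl}=R_{ilk}$. The matrix
\[
  M^{(2)}_{ik}=\kappa_\tau\delta_{ik}+\sum_l(R_{ikl}+R_{kil}-R_{lik})w_l
\]
is smooth and symmetric, and $M^{(2)}w=j_\tau$. Its eigenvalues lie in
$[\kappa_0/2,2\kappa_0]$ in a neighborhood of the curve. We combine $M^{(1)}$ and
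$M^{(2)}$ by a partition of unity.
\end{proof}

\subsection{Elimination of $x$ and $t$}

Let $p$ and $n$ be the densities \eqref{3.scale} that belong to
$(K,K',z)=(K_0,\frac12,\pm1)$. Then $-\Delta V=p-n$, and \eqref{1.rate} follows from
\eqref{3.size}. It remains to express the two matrix fields of Lemma \ref{lem.mob} as
functions of the state.

\begin{lemma}
The map $\Psi=(n,p,\na V):\mathcal{K}\to\R^5$ is a proper injective immersion.
\end{lemma}

\begin{proof}
The map is proper, because $n\to\infty$ as $d\to0$. Up to a linear isomorphism,
$\Psi$ equals $(\hat S,\diver\hat E,\hat E)$, where $\hat S=(n+p)/(2K_0L)$. Hence,
$\Psi$ determines smoothly the quantity
\[
  \hat{\mathcal{G}}=\big(\hat S^{\beta-1}\hat E,\ \diver\hat E/\hat S\big),
\]
which equals $\mathcal{G}(y)$ for $|x|\le1/2$ and $\tau>0$. On $\{r\le R_2\}$, Lemma
\ref{lem.state}(i) lets us recover first $y$ and then $\tau=S(y)/\hat S$. Thus, $\Psi$
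is an injective immersion on this set.

On $\{r\ge R\}$, we use the coordinates $(\hat r,\omega,\tau)$, where
$\hat r=\tau^\beta r$, and $\hat r=|x|$ for $r\ge R_1$. Then
$\hat S=\hat r^{-1/\beta}$ determines $\hat r$, and the direction of $\hat E$ is
$\omega$. For fixed $(\hat r,\omega)$, the variable $\tau$ ranges over an interval, on
which $\hat S^{\beta-1}|\hat E|$ has a positive $\tau$-derivative. This follows from
Lemma \ref{lem.state}(ii) for $r\le R_1$ and from \eqref{3.far} for $r\ge R_1$,
including $\tau=0$. Thus, $\Psi$ is an injective immersion on this set as well.

Finally, $|\hat{\mathcal{G}}|>c_0$ on $\{r\le R\}$ and
$|\hat{\mathcal{G}}|\le c_0$ on $\{r\ge R_2\}$, by Lemma \ref{lem.state}(iii) and
\eqref{3.small}. The images of these two sets are therefore disjoint.
\end{proof}

The set $\Psi(\mathcal{K})$ is closed in $\R^5$, and $\Psi$ is an embedding. Near each
point of the image, $M\circ\Psi^{-1}$ therefore has a smooth symmetric extension,
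whose eigenvalue bounds are worse at most by a factor of two. We glue these
extensions by a partition of unity, using the identity matrix on the complement of
$\Psi(\mathcal{K})$. This defines smooth matrices $M_n$ and $M_p$ on $\R^5$ that
satisfy (A3), and $(n,p,V)$ solves \eqref{1.u}--\eqref{1.bc}.

We may arrange that $M_n=M_p=\Id$ at distance at least one from
$\Psi(\mathcal{K})$. Since $|\na V|\le Cn$ on $\mathcal{K}$, the matrices are then
Lipschitz continuous on $[0,k]^2\times\R^3$ for every $k$. By Lemma \ref{lem.unique},
a bounded weak solution on $(0,T)$ would coincide with $(n,p,V)$ on every interval
$(0,T')$ with $T'<T$. This contradicts \eqref{1.rate} and proves Theorem
\ref{thm.auto}.


\section{Proof of Theorem \ref{thm.scalar}}\label{sec.scalar}

Let $(u^0,V^0,J^0)$ be the solution of Lemma \ref{lem.mob} for $(K,K',z)=(0,1,1)$. It
satisfies $u^0\ge3$ and
\begin{equation}\label{4.lin}
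  \pa_tu+\diver J=0,\quad -\Delta V=u.
\end{equation}
For any solution of \eqref{4.lin}, we write $\xi=-\na P(u)-u\na V$ and $Z=(\xi,J)$.
We add small, rapid oscillations to $u^0$ until $Z$ takes values in
\[
  \mathcal{C}=\big\{(\xi,\kappa\xi):\xi\in\R^3,\
  \Lambda^{-1}\le\kappa\le\Lambda\big\}.
\]

\subsection{Simple laminates}

For $R>0$, let $\mathcal{U}_R$ be the set of all points
$\vartheta Z_1+(1-\vartheta)Z_2$ with $0<\vartheta<1$, where
$Z_i=(\xi_i,\kappa_i\xi_i)$ and
\[
  \Lambda^{-1}<\kappa_i<\Lambda,\quad 0<|\xi_i|<R,\quad
  (\xi_1-\xi_2)\cdot(\kappa_1\xi_1-\kappa_2\xi_2)=0.
\]

\begin{lemma}\label{lem.lam}
The set $\mathcal{U}_R$ is open and bounded. For given $c,C>0$, there exist $\Lambda$
and $C'$ such that $\mathcal{U}_R$ contains all $(\xi,J)$ with
$J\cdot\xi\ge c|\xi|^2$, $|J|\le C|\xi|$, and $0<C'|\xi|<R$.
\end{lemma}

\begin{proof}
The orthogonality condition says that, for some unit vector $\nu$, the difference
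$\xi_1-\xi_2$ is parallel to $\nu$ and $\kappa_1\xi_1-\kappa_2\xi_2$ is orthogonal to
$\nu$. A pair $(\xi,J)$ has such a representation if and only if
\begin{equation}\label{4.lam}
  J=\kappa_a\xi+(\kappa_h-\kappa_a)(\xi\cdot\nu)\nu,
\end{equation}
where $\kappa_a$ and $\kappa_h$ are the arithmetic and harmonic means of $\kappa_1$,
$\kappa_2$ with the weights $\vartheta$, $1-\vartheta$. In this case,
$\xi_i=\xi+(\kappa_h/\kappa_i-1)(\xi\cdot\nu)\nu$.

Suppose that $\xi$ and $J$ are nonzero and form an angle $\phi<\pi/2$. In a plane
containing both vectors, choose $\nu$ at the angles $\pi/4-\phi/2$ from $\xi$ and
$\pi/4+\phi/2$ from $J$. Then \eqref{4.lam} holds with $\vartheta=1/2$ and
\[
  \kappa_h=\frac{|J|}{|\xi|}\tan\Big(\frac\pi4-\frac\phi2\Big),\quad
  \kappa_a=\frac{|J|}{|\xi|}\cot\Big(\frac\pi4-\frac\phi2\Big),\quad
  \kappa_{1,2}=\kappa_a\pm\sqrt{\kappa_a^2-\kappa_a\kappa_h}.
\]
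This proves the second assertion.

Boundedness is clear. To prove openness, let $(\xi,J)\in\mathcal{U}_R$, so that
$0<|\xi|<R$. If $J=\kappa\xi$, then \eqref{4.lam} gives
$\kappa\in[\kappa_h,\kappa_a]\subset(\Lambda^{-1},\Lambda)$. For nearby pairs, the
preceding formulas produce $\kappa_i$ close to $\kappa$ and $\xi_i$ close to $\xi$.
These pairs therefore belong to $\mathcal{U}_R$.

If $J$ is not parallel to $\xi$, then $\kappa_1\neq\kappa_2$, $\xi\cdot\nu\neq0$, and
$\nu$ is not parallel to $\xi$. The map
$(\kappa_1,\kappa_2)\mapsto(\kappa_a,\kappa_h)$ is then a local diffeomorphism.
Variations of $\kappa_a$ and $\kappa_h$ in \eqref{4.lam} span the plane of $\xi$ and
$\nu$, and a variation of $\nu$ normal to this plane gives the third direction. Hence,
$(\xi,\nu,\kappa_1,\kappa_2)\mapsto(\xi,J)$ is a submersion, and $(\xi,J)$ is an
interior point.
\end{proof}

\subsection{Convex integration}

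Fix $\Lambda$ according to Lemma \ref{lem.lam} and \eqref{3.cone}, and choose times
$0=t_0<t_1<\cdots$ converging to $T$. We work separately on each of the open sets
\[
  \mathcal{O}=\{(x,t)\in\Omega\times(t_j,t_{j+1}):\xi^0(x,t)\neq0\}.
\]
For large $R$, depending on $j$, we have $Z^0\in\mathcal{U}_R$ on $\mathcal{O}$. A
{\em subsolution} is a smooth solution $(u,V,J)$ of \eqref{4.lin} that equals
$(u^0,V^0,J^0)$ outside a compact subset of $\mathcal{O}$ and satisfies
$|u-u^0|<1$ and $Z\in\mathcal{U}_R$ on $\mathcal{O}$.

\begin{lemma}[Oscillation]\label{lem.osc}
For every subsolution, there exist subsolutions $(u_l,V_l,J_l)$ such that
$(u_l,V_l,\na V_l)\to(u,V,\na V)$ uniformly, $Z_l\rightharpoonup Z$ weakly in
$L^2(\mathcal{O})$, and
\[
  \liminf_{l\to\infty}\|Z_l-Z\|_{L^2(\mathcal{O})}^2
  \ge\frac{1}{32}\int_{\mathcal{O}}\dist(Z,\mathcal{C})^2\,dx\,dt.
\]
\end{lemma}

\begin{proof}
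Every point $Z\in\mathcal{U}_R$ lies on a segment whose endpoints belong to
$\mathcal{C}$ and whose other points belong to $\mathcal{U}_R$. Hence, there is a
vector $\bar Z=(s\nu,\bar J)$, with $|\nu|=1$ and $\bar J\cdot\nu=0$, such that
$Z+[-1,1]\bar Z\subset\mathcal{U}_R$ and $|\bar Z|\ge\dist(Z,\mathcal{C})/2$.

By the openness of $\mathcal{U}_R$ and Vitali's covering theorem, we find finitely
many disjoint closed balls $B\subset\mathcal{O}$ and such vectors $\bar Z_B$ with
\[
  Z(x,t)+[-1,1]\bar Z_B\subset\mathcal{U}_R\ \mbox{ on }B,\quad
  \sum_B|B||\bar Z_B|^2\ge\frac18\int_{\mathcal{O}}\dist(Z,\mathcal{C})^2\,dx\,dt.
\]
For each ball, choose a smooth function $0\le\eta\le1$, supported in its interior,
with $\int_B\eta^2dxdt\ge|B|/2$. We set
$\psi=l^{-3}s\eta\sin(l\nu\cdot x)/P'(u)$ and
\[
  u_l=u+\Delta\psi,\quad V_l=V-\psi,\quad
  J_l=J-\na\pa_t\psi+\curl\big(l^{-1}\eta\sin(l\nu\cdot x)\,\bar J\times\nu\big).
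\]
These functions solve \eqref{4.lin}. The changes of $u$, $V$, and $\na V$ are
$O(1/l)$, and
\[
  Z_l=Z+\eta\cos(l\nu\cdot x)\bar Z_B+O(1/l)\quad\mbox{uniformly on }B.
\]
For large $l$, we obtain subsolutions with the stated properties.
\end{proof}

We apply Lemma \ref{lem.osc} repeatedly and use the standard near-orthogonality
argument of convex integration. Starting from $Z^0$, we choose subsolutions such that
the $l$th step changes $u$, $V$, and $\na V$ by at most $2^{-l}$ and such that, in
$L^2(\mathcal{O})$,
\[
  \|Z^{l+1}-Z^l\|^2\ge\frac{1}{64}\|\dist(Z^l,\mathcal{C})\|^2,\quad
  |\langle Z^{l+1}-Z^l,Z^i\rangle|\le2^{-l}\ \mbox{ for }i\le l.
\]
For $l'>l$, it follows that
$\|Z^{l'}\|^2-\|Z^l\|^2=\|Z^{l'}-Z^l\|^2+O(2^{-l})$. Therefore, the bounded sequence
$\|Z^l\|^2$ converges, and $(Z^l)$ is a Cauchy sequence. Its limit $Z=(\xi,J)$ lies in
$\mathcal{C}$ a.e.

The functions $u^l$, $V^l$, and $\na V^l$ converge uniformly. The gradients $\na u^l$
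are uniformly bounded, since $\xi^l$ is bounded and $u^l\ge2$. Hence, the limit
satisfies \eqref{4.lin} and $\xi=-\na P(u)-u\na V$. Moreover, $J=\kappa\xi$ for a
measurable function $\kappa$ with values in $[\Lambda^{-1},\Lambda]$.

The limit $(u,V)$ agrees with $(u^0,V^0)$ on the boundary of
$\Omega\times(t_j,t_{j+1})$. The pieces therefore fit together to a weak solution on
every interval $(0,T')$ with $T'<T$, with the initial and boundary data of $u^0$. The
constant $\Lambda$ does not depend on $j$. The blow-up rate follows from
$|u-u^0|\le1$, $u^0\ge3$, and \eqref{3.size}, and uniqueness follows from Lemma
\ref{lem.unique}. This proves Theorem \ref{thm.scalar}.


\begin{appendix}
\section{Iteration lemmas}\label{sec.tools}

Under Assumption (A1), the Sobolev and Poincar\'e inequalities give
\begin{equation}\label{a.sob}
  \|w\|_6\le C\|\na w\|_2
\end{equation}
for all $w\in H_D^1(\Omega)$ and for all $w\in H^1(\Omega)$ with
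$|\{w\neq0\}|\le|\Omega|/2$. The following two lemmas are due to Stampacchia; see
\cite[Chap.~II, Appendix B]{KiSt80}.

\begin{lemma}\label{lem.stamp}
Let $Y:[h_0,\infty)\to[0,\infty)$ be nonincreasing, and assume that
$Y(h')\le B(h'-h)^{-p}Y(h)^q$ for all $h'>h\ge h_0$, where $B,p>0$ and $q>1$. Then
$Y(h_0+d)=0$ for $d^p=2^{pq/(q-1)}BY(h_0)^{q-1}$.
\end{lemma}

\begin{lemma}\label{lem.ell}
Let $f\in L^2(\Omega)$, and let $V\in\bar V+H_D^1(\Omega)$ satisfy
$\int_\Omega\na V\cdot\na\phi\,dx=\int_\Omega f\phi\,dx$ for all
$\phi\in H_D^1(\Omega)$.
\begin{itemize}
\item[(i)] If $h_0\ge\|\bar V\|_\infty$ and $f\le f_0$ on $\{V>h_0\}$ for some
constant $f_0>0$, then $V\le h_0+Cf_0|\{V>h_0\}|^{2/3}$.
\item[(ii)] It holds that $\|V\|_\infty\le\|\bar V\|_\infty+C\|f\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y(h)=|\{V>h\}|$ for $h\ge\|\bar V\|_\infty$. The test function $(V-h)_+$ and
\eqref{a.sob} give
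$(h'-h)Y(h')^{1/6}\le C\|f_+\|_{L^{6/5}(\{V>h\})}$. The right-hand side is at most
$Cf_0Y(h)^{5/6}$ for $h\ge h_0$ in case (i), and at most $C\|f\|_2Y(h)^{1/3}$ in
general. We apply Lemma \ref{lem.stamp} with $(p,q)=(6,5)$ and $(p,q)=(6,2)$,
respectively. For (ii), we argue in the same way with $-V$.
\end{proof}

\section{Weak--strong uniqueness}\label{sec.unique}

\begin{lemma}\label{lem.unique}
Let Assumptions (A3) and (A5) hold. For every $k$, let $M_i$ be Lipschitz continuous
in $(u,\na V)\in[0,k]^N\times\R^3$, uniformly in $(x,t)$. Let $(u,V)$ be a bounded weak
solution on $(0,T')$ such that $u_i\ge2$ and $\na u_i$, $\na V$ are bounded. Then every
bounded weak solution $(\tilde u,\tilde V)$ on $(0,T')$ with the same data equals
$(u,V)$.
\end{lemma}

\begin{proof}
Let $w_i=\tilde u_i-u_i$. To avoid the possible degeneracy at $\tilde u_i=0$, we use
the test function $\phi_i=\max\{w_i,-1\}$. It is unchanged if $\tilde u_i$ is replaced
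by $\max\{\tilde u_i,1\}$, which is a Lipschitz function of $P_i(\tilde u_i)$.
Therefore, $\phi_i\in L^2(0,T';H_0^1(\Omega))$.

Let $G(s)=\int_0^s\max\{s',-1\}ds'$. Then $G(w_i)\sim w_i^2$, because $w_i$ is bounded.
We extend $w_i$ by zero to $t<0$. By convexity,
$G(w_i(t))-G(w_i(t-h))\le(w_i(t)-w_i(t-h))\phi_i(t)$. We integrate this inequality,
divide by $h$, and let $h\to0$. For a.e.\ $t$, this gives
\[
  \int_\Omega G(w_i(t))\,dx\le\int_0^t\langle\pa_tw_i,\phi_i\rangle\,ds
  =\int_0^t\int_\Omega(\tilde J_i-J_i)\cdot\na\phi_i\,dx\,ds.
\]
On $\{w_i>-1\}$, we have $\tilde u_i>1$ and
\[
  \tilde J_i-J_i=-M_i(x,t,\tilde u,\na\tilde V)P_i'(\tilde u_i)\na\phi_i
  +O\big(|w|+|\na(\tilde V-V)|\big),
\]
while $\na\phi_i=0$ elsewhere. Furthermore, $\|\na(\tilde V-V)\|_2\le C\|w\|_2$.
Young's inequality yields $\|w(t)\|_2^2\le C\int_0^t\|w\|_2^2ds$, and Gronwall's lemma
shows that $w=0$.
\end{proof}

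\end{appendix}


\end{document}
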